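\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\erb}[1]{\xrightarrow{#1}}
\newcommand{\lab}[1]{\mathsf{#1}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\NSPACE}{\mathrm{NSPACE}}
\newcommand{\DSPACE}{\mathrm{DSPACE}}
\newcommand{\ATIME}{\mathrm{ATIME}}

\title{Linearly Bounded Rational Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rational graphs and linearly bounded graphs are two incomparable classes of infinite automata for the context-sensitive languages. Carayol and Meyer proved that rational graphs of bounded out-degree are linearly bounded. We replace their hypothesis by a necessary and sufficient condition. A rooted rational graph is linearly bounded if and only if its balls grow at most exponentially. An arbitrary rational graph is computably isomorphic to a linearly bounded graph if and only if such a bound holds with a leading constant computable from the center. For unrestricted isomorphisms there is no criterion of this kind: being linearly bounded is $\Sigma^1_1$-complete, even for rational graphs of linear growth. Finally, we prove that the languages of bounded-degree rational graphs lie between alternating linear time and deterministic linear space.
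\end{abstract}

\section{Introduction}

Each level of the Chomsky hierarchy can be described by a class of finitely presented infinite graphs, whose paths spell the words of a language \cite{CK02}. At the context-sensitive level, two classes play this role. In a \emph{rational graph} \cite{Mor00,MS01}, vertices are words and edges are recognized by finite transducers. An edge performs little computation, but it may multiply the length of a vertex. \emph{Linearly bounded graphs}, introduced by Carayol and Meyer \cite{CM}, are the transition graphs of linearly bounded machines. There an edge may perform any computation in linear space, but it adds only a bounded number of letters.

The two classes were compared up to isomorphism in \cite[Sect.~5]{CM}. They are incomparable, even for graphs of finite degree. However, a rational graph is linearly bounded if its out-degree is bounded, or if its out-degree is finite and its transducers are synchronized. In the other direction, the out-degree at distance $n$ from a vertex of a linearly bounded graph is at most exponential in $n$. We know of no later work which narrows the gap between these conditions. The purpose of this paper is to close it.

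We first show that the relevant quantity is the size of balls. In a linearly bounded graph, at most $C(v)c^n$ vertices can be reached from a vertex $v$ within $n$ steps. For rooted rational graphs, this condition is also sufficient (Cor.~\ref{cor:root}). For arbitrary rational graphs, it holds with a computable function $C$ exactly when there is a computable isomorphism to a linearly bounded graph (Thm.~\ref{thm:main}). No assumption is made on degrees or on transducers.

One would like to remove both the root and the computability requirement from these statements. We prove that this is impossible. There is a connected rational graph of finite degree and linear growth which is not linearly bounded (Prop.~\ref{prop:counter}). Moreover, the set of rational graphs which are linearly bounded is $\Sigma^1_1$-complete (Thm.~\ref{thm:sigma}), so no arithmetical or hyperarithmetical condition describes it.

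We then return to bounded degree. Rational graphs of finite out-degree accept all context-sensitive languages from a single vertex \cite{CM06}, and it is left open in \cite{CM} whether bounded degree suffices. We show that rational graphs of bounded out-degree can be presented by \emph{deterministic} linearly bounded machines, and that their languages are deterministic context-sensitive (Thm.~\ref{thm:det}). A positive answer would therefore solve Kuroda's problem on the determinization of these machines \cite{Kur64}. We also show that a negative answer would separate alternating linear time from nondeterministic linear space (Cor.~\ref{cor:lang}). We do not decide the question itself.

\section{Preliminary Definitions}

A \emph{graph} over a finite label set $\Sigma$ is a countable set $G$ of triples $(u,a,v)$ with $a\in\Sigma$, written $u\erb{a}v$. Its vertex set $V_G$ consists of the endpoints of its edges. Paths are directed, and $u\erb{w}v$ means that some path from $u$ to $v$ has label $w$. We write $L(G,I,F)$ for the set of labels of paths from $I$ to $F$.

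The \emph{ball} $B(v,n)$ is the set of vertices reachable from $v$ by a path of length at most $n$. For $I\subseteq V_G$, we write $G_I$ for the restriction of $G$ to the vertices reachable from $I$. The graph is \emph{rooted} if $G=G_{\{v\}}$ for some $v$.

\subsection{Linearly bounded graphs}

The context-sensitive languages are those of $\NSPACE[n]$, and the deterministic context-sensitive languages are those of $\DSPACE[n]$. We write $\ATIME[n]$ for the class of languages accepted in time $O(n)$ by alternating multi-tape machines \cite{CKS81}.

\begin{theorem}[\cite{Imm88,Sze88}]\label{thm:is}
The complement of a context-sensitive language is context-sensitive.
\end{theorem}

A nondeterministic machine working in linear space may thus test, as a subroutine, whether a word of linear length belongs to a fixed context-sensitive language. It guesses the answer, runs a machine for the language or for its complement, and continues only if this machine accepts.

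\begin{definition}
A \emph{linearly bounded presentation} of a graph $G$ is an injection $\rho:V_G\to\Delta^*$, with $\Delta$ a finite alphabet, such that:
\begin{enumerate}
\item for some constant $k$, every edge $u\erb{a}v$ satisfies $|\rho(v)|\le|\rho(u)|+k$;
\item for each label $a$, the set of pairs $\{(\rho(u),\rho(v))\mid u\erb{a}v\}$ is in $\NSPACE[n]$.
\end{enumerate}
The presentation is \emph{deterministic} if these sets are in $\DSPACE[n]$. When the vertices of $G$ are words, it is \emph{computable} if some algorithm outputs $\rho(v)$ on each input $v\in V_G$.
\end{definition}

In the terminology of \cite{CM}, $\rho$ is an isomorphism onto a graph of incremental context-sensitive transductions. By \cite[Sect.~3.2]{CM}, a graph has such a presentation if and only if it is isomorphic to the transition graph of a labeled linearly bounded machine. Such graphs are called \emph{linearly bounded}.

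\subsection{Rational graphs}

A \emph{transducer} over an alphabet $\Gamma$ is a finite automaton with labels $x/y$, where $x,y\in\Gamma\cup\{\eps\}$. The relations on $\Gamma^*$ accepted by transducers are the \emph{rational relations}, and those which are partial functions are the \emph{rational functions}. A graph with vertices in $\Gamma^*$ is \emph{rational} if each relation $T_a=\{(u,v)\mid u\erb{a}v\}$ is rational.

We use the following classical facts, all of which are effective \cite{Eil74}. Rational relations are closed under union, concatenation and composition, and their domains are rational languages. Equality and inequality of words are rational relations. Every rational relation contains a rational function with the same domain.

We will twice need to make a rational function injective. As in Bennett's reversible simulation \cite{Ben73}, it suffices to keep a record of the input. Let $\widehat\Gamma$ be $\Gamma$ together with two new letters $\alpha,\beta$, and let $\pi:\widehat\Gamma^*\to\Gamma^*$ erase these two letters.

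\begin{lemma}\label{lem:inj}
From a rational function $f$ on $\Gamma^*$, one can construct an injective rational function $\widehat f$ on $\widehat\Gamma^*$ with domain $\pi^{-1}(\Dom f)$ such that, on this domain, $\pi(\widehat f(z))=f(\pi(z))$ and $\widehat f(z)\notin\Gamma^*$.
\end{lemma}

\begin{proof}
Fix an injective morphism $\chi:\widehat\Gamma^*\to\{\alpha,\beta\}^*$ and a transducer for $z\mapsto f(\pi(z))$. Modify the transducer so that it first writes $\alpha$, and also writes $\chi(x)$ whenever it reads a letter $x$. Let $\widehat f$ be a rational function contained in the resulting relation and having the same domain. Erasing $\alpha$ and $\beta$ from $\widehat f(z)$ gives $f(\pi(z))$. Erasing the other letters gives $\alpha\chi(z)$, which is non-empty and determines $z$.
\end{proof}

\section{Rational Graphs of Exponential Growth}

\subsection{A necessary condition}

The following counting argument is familiar from automatic structures \cite{KN95}, and is applied to out-degrees in \cite{CM}.

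\begin{lemma}\label{lem:growth}
If $\rho:V_G\to\Delta^*$ is a linearly bounded presentation with constant $k$, then $|B(v,n)|\le(|\Delta|+1)^{|\rho(v)|+kn}$ for all $v\in V_G$ and $n\ge0$.
\end{lemma}

\begin{proof}
The map $\rho$ sends $B(v,n)$ injectively to words of length at most $|\rho(v)|+kn$.
\end{proof}

For rational graphs, this condition is strictly stronger than an exponential bound on out-degrees.

\begin{example}
Consider the rational relation on $\{0,1\}^*$ which changes one occurrence of $0$ into $1$ and then doubles every remaining $0$. A word at distance $n$ from $000$ has $n$ ones and $2^n+2$ zeros. It therefore has $2^n+2$ successors and at most $n$ predecessors. Counting the edges between consecutive levels gives at least $2^{n(n-1)/2}/n!$ words at distance $n$. The out-degree grows only exponentially, but the graph is not linearly bounded.
\end{example}

\subsection{Characterization}

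We now prove the converse of Lemma~\ref{lem:growth}. Taking $I=V_G$ below gives a statement about the whole graph.

\begin{theorem}\label{thm:main}
Let $G$ be a rational graph and $I\subseteq V_G$ a recursively enumerable set. The following statements are equivalent:
\begin{enumerate}
\item $G_I$ has a computable linearly bounded presentation;
\item there are an integer $c$ and a partial computable function $C$, defined on $I$, such that $|B(v,n)|\le C(v)\,c^n$ for all $v\in I$ and $n\ge0$.
\end{enumerate}
\end{theorem}

The difficulty is that a vertex at distance $n$ may be an exponentially long word, and that one edge may involve exponentially many choices. We will name a vertex by its remainder modulo a small integer, and never write the vertex itself.

\begin{proof}
$1\Rightarrow2$: Let $\rho$, $\Delta$ and $k$ be given by the presentation, and let $c=(|\Delta|+1)^k$. It is decidable whether $v\in I$ has a successor. If it has none, put $C(v)=1$. Otherwise $v$ is a vertex of $G_I$, and by Lemma~\ref{lem:growth} we can take $C(v)=(|\Delta|+1)^{|\rho(v)|}$.

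\medskip\noindent
$2\Rightarrow1$: Let $G$ have its vertices in $\Gamma^*$. We identify $\Gamma$ with $\{1,\dots,b-1\}$ and write $[x]$ for the integer with base-$b$ expansion $x$. As the digit $0$ is not used, $x\mapsto[x]$ is injective. The construction has five steps.

\medskip\noindent
\emph{Step 1: finite layers.} Take a Turing machine which halts exactly on the words $v\in I$, after writing $C(v)$ in unary on an output tape. Put $U_0=\emptyset$. For $n\ge1$, let $U_n$ be the set of words of length at most $n$ on which the machine halts within $n$ steps. Membership in $U_n$ is decidable in space $O(n)$, and $C(v)\le n$ for $v\in U_n$. Define
\[
S_n=\bigcup_{v\in U_n}B(v,n).
\]
Then $|S_n|\le b^n n c^n$. The set $S_{n+1}$ contains $S_n$ and all successors of its elements. The union $S$ of the sets $S_n$ is the set of vertices reachable from $I$.

\medskip\noindent
\emph{Step 2: an automaton for each layer.} Let $T$ be a transducer for the union of the identity and all the relations $T_a$, with a loop $\eps/\eps$ on every state. Then $S_n=T^n(U_n)$.

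Define an automaton $\mathcal A_n$ with $\eps$-transitions as follows. Its states are the tuples $(s,q_1,\dots,q_n)$, where $s$ is a word of length at most $n$ and the $q_j$ are states of $T$. A state is initial if $s\in U_n$ and all $q_j$ are initial. It is final if $s=\eps$ and all $q_j$ are final. For $x_0,\dots,x_n\in\Gamma\cup\{\eps\}$, there is a transition
\[
(x_0s,q_1,\dots,q_n)\erb{x_n}(s,q_1',\dots,q_n')
\quad\text{whenever}\quad
q_j\erb{x_{j-1}/x_j}q_j'\ \text{ for } 1\le j\le n.
\]
An accepting run of $\mathcal A_n$ consists of $n$ accepting runs of $T$, the first reading a word of $U_n$ and each of the others reading the output of the previous one. Conversely, any $n$ such runs can be aligned by inserting $\eps/\eps$ loops. Hence $\mathcal A_n$ accepts $S_n$.

A state takes $O(n)$ bits, and initial states, final states and transitions can be recognized in space $O(n)$. Since $S_n$ is finite, its words are shorter than the number of states of $\mathcal A_n$. There is thus a constant $d$ such that, for $n\ge1$, the set $S_n$ has at most $2^{dn}$ words, each of length at most $2^{dn}$.

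\medskip\noindent
\emph{Step 3: queries about remainders.} For a fixed rational relation $R$, let $E_R$ be the set of tuples $(n,m,r;n',m',r')$, with $m,m'\ge1$, for which there is a pair $(x,y)\in R$ satisfying
\[
x\in S_n,\qquad [x]\equiv r \pmod m,\qquad y\in S_{n'},\qquad [y]\equiv r'\pmod{m'}.
\]
Here $n,n'$ are written in unary and the other integers in binary.

The set $E_R$ is context-sensitive. A machine guesses, one transition at a time, a run of a transducer for $R$, together with a run of $\mathcal A_n$ on its input and a run of $\mathcal A_{n'}$ on its output. It stores only the three current states and the two current remainders, which it updates using $[x\gamma]=b[x]+\gamma$ for $\gamma\in\Gamma$. It accepts if all three states are final and the remainders are correct. By Thm.~\ref{thm:is}, membership in $E_R$ can be used as a subroutine.

\medskip\noindent
\emph{Step 4: a small modulus.} Let $m_n$ be the least $m\ge1$ such that $x\mapsto[x]\bmod m$ is injective on $S_n$. Put $N=2^{dn}$. The product of the numbers $|[x]-[y]|$, over all pairs of distinct words of $S_n$, is a positive integer at most $b^{N^3}$. It has fewer than $bN^3$ prime divisors. So one of the first $bN^3$ primes does not divide it, and $m_n$ is at most this prime. By Chebyshev's estimate, the $j$-th prime is $O(j\log j)$. Hence there is an integer $k\ge1$ with
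\[
m_n\le2^{kn}\qquad\text{for all }n\ge1.
\]
The integer $m_n$ is the first $m$ such that $(n,m,r;n,m,r)\notin E_{\ne}$ for all $r<m$. It can therefore be computed in space $O(n)$ with the subroutines of Step~3.

\medskip\noindent
\emph{Step 5: the presentation.} For $x\in S$, let $h(x)\ge1$ be the least $n$ with $x\in S_n$. Let $\rho(x)$ be the binary expansion of $[x]\bmod m_{h(x)}$, written with exactly $k\,h(x)$ digits. The length of $\rho(x)$ determines $h(x)$, and its value then determines $x$, so $\rho$ is injective. It is computable because $S_n$ can be computed from $n$. If $x\erb{a}y$, then $h(y)\le h(x)+1$, so $|\rho(y)|\le|\rho(x)|+k$.

A binary word belongs to $\rho(S)$ if and only if its length is $kn$ for some $n\ge1$ and its value $r$ satisfies
\[
r<m_n,\qquad (n,m_n,r;n,1,0)\in E_{=},\qquad (n,m_n,r;n-1,1,0)\notin E_{=}.
\]
Indeed, the first two conditions say that some $x\in S_n$ has remainder $r$. This $x$ is unique, and the third condition says that $x\notin S_{n-1}$.

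Finally, suppose that $\rho(x)$ and $\rho(y)$ have lengths $kn$ and $kn'$ and values $r$ and $r'$. By the same uniqueness,
\[
x\erb{a}y\iff(n,m_n,r;n',m_{n'},r')\in E_{T_a}.
\]
All these tests take space $O(n+n')$. The restriction of $\rho$ to the vertices of $G_I$ is thus a computable linearly bounded presentation.
\end{proof}

When $I$ is finite, computability is no longer a constraint.

\begin{corollary}\label{cor:root}
Let $G$ be a rational graph and $I$ a finite set of vertices. Then $G_I$ is linearly bounded if and only if there is a constant $c$ such that $|B(v,n)|\le c^n$ for all $v\in I$ and $n\ge0$. In particular, a rooted rational graph is linearly bounded if and only if the balls around its root grow at most exponentially.
\end{corollary}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:growth}, since $I$ is finite and $|B(v,0)|=1$. It is sufficient by Thm.~\ref{thm:main} with $C=1$.
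\end{proof}

\subsection{Comparison with existing work}

Both inclusions of \cite{CM} are instances of Thm.~\ref{thm:main}. If the out-degree is at most $d$, then $|B(v,n)|\le(d+1)^n$. In a synchronized graph of finite out-degree, an edge adds a bounded number of letters, so $|B(v,n)|\le2^{O(|v|+n)}$. The theorem also applies when neither hypothesis holds.

\begin{example}
Let $\sigma$ be a morphism on $\Gamma^*$ which maps each letter to a word of length at most $K$, where $K\ge1$. Draw an $a$-edge from each word $u$ to $\sigma(u)$, and a $b$-edge from $u$ to each of its factors. This rational graph has unbounded out-degree, and its edges may multiply lengths by $K$. Every word of $B(v,n)$ is a factor of $\sigma^j(v)$ for some $j\le n$. Hence $|B(v,n)|\le(n+1)(|v|K^n+1)^2$, and the graph is linearly bounded.
\end{example}

The proof in \cite{CM} splits each $T_a$ into finitely many functions and names a vertex by a path leading to it. Such a splitting exists only for bounded out-degree. Our proof combines two other known tools. Simulating $n$ transducers at once in space $O(n)$ underlies the fact that rational graphs accept context-sensitive languages \cite{MS01}. Separating the elements of a small set modulo a small prime is a standard hashing argument \cite{FKS84}.

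\section{Arbitrary Isomorphisms}

By Lemma~\ref{lem:growth}, every linearly bounded graph satisfies $|B(v,n)|\le C(v)c^n$ for some function $C$, computable or not. We show that this does not characterize the linearly bounded graphs among rational graphs, and then that no other simple condition does.

\subsection{A counter-example of linear growth}

A \emph{ray} is a one-way infinite path of $\lab a$-edges. For $t\ge0$ and $m\ge1$, a \emph{broom of type $(t,m)$} is a path of $t$ edges labeled $\lab a$ whose last vertex has $\lab b$-edges to $2^{m2^t}$ distinct leaves. The first vertex of a ray or broom is its \emph{source}.

Let $f$ be a rational function on $\Gamma^*$. The \emph{lifetime} of a word $z$ is the largest $t$ such that $f^t(z)$ is defined, or $\infty$ if there is no largest. With $\widehat f$ given by Lemma~\ref{lem:inj} and two new letters $\$$ and $\&$, let $R_f$ be the rational graph with edges
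\begin{align*}
z\,\$\,0^m&\erb{\lab a}\widehat f(z)\,\$\,0^{2m}
 &&\text{for } z\in\Dom\widehat f,\ m\ge1,\\
z\,\$\,0^m&\erb{\lab b}z\,\&\,y
 &&\text{for } z\in\widehat\Gamma^*\setminus\Dom\widehat f,\ m\ge1,\ y\in\{0,1\}^m.
\end{align*}

\begin{lemma}\label{lem:broom}
The graph $R_f$ is a disjoint union of rays and brooms. The vertex $z\$0^m$ is a source whenever $z\in\Gamma^*$ or $m=1$. Its component is then a ray if $\pi(z)$ has infinite lifetime, and a broom of type $(t,m)$ if $\pi(z)$ has finite lifetime $t$.
\end{lemma}

\begin{proof}
Every vertex has at most one predecessor, because $\widehat f$ is injective. Following an $\lab a$-edge backwards halves $m$, so every component starts at a vertex $z\$0^m$ without predecessor. There is no predecessor if $m=1$, or if $z\in\Gamma^*$, since $\widehat f$ takes no value in $\Gamma^*$. Finally, $\widehat f^{\,t}(z)$ is defined exactly when $f^t(\pi(z))$ is, and after $t$ steps the suffix $0^m$ has become $0^{m2^t}$.
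\end{proof}

\begin{proposition}\label{prop:counter}
There is a weakly connected rational graph, of bounded in-degree and finite out-degree, which satisfies $|B(v,n)|=O(n)$ for each vertex $v$ and is not linearly bounded.
\end{proposition}

\begin{proof}
Take a deterministic one-tape Turing machine with an undecidable halting problem. Let $f$ be the rational function sending each non-halting configuration to the next one, and let $\Omega$ be the alphabet of the vertices of $R_f$. With a new letter $@$, add to $R_f$ the edges
\[
@\erb{\lab z}@,\qquad @xw\erb{x}@w,\qquad @w\erb{\lab o}w
\qquad(x\in\Omega,\ w\in\Omega^*).
\]
The resulting graph is rational and weakly connected, and has the required degrees. From any vertex one reaches only a finite set and finitely many rays, so balls grow linearly.

Suppose that it has a linearly bounded presentation $\rho$. The vertex $@w$ is the only origin of a path labeled $w\lab z$, and $w$ is its only $\lab o$-successor. Since edges between names are decidable, $\rho(@w)$ and $\rho(w)$ can be found by exhaustive search. Now let $z$ be a configuration of finite lifetime $t$. Lemmas~\ref{lem:growth} and~\ref{lem:broom} give
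\[
2^{2^t}\le(|\Delta|+1)^{|\rho(z\$0)|+k(t+1)}.
\]
This bounds $t$ by a computable function of $z$, and so decides the halting problem.
\end{proof}

\subsection{Complexity of being linearly bounded}

Recall that a set of integers is $\Sigma^0_2$ if it is defined by a condition $\exists i\,\forall j\,\phi$ with $\phi$ decidable. It is $\Sigma^1_1$ if it is defined by an arithmetical condition preceded by an existential quantifier over functions. In this section a rational graph is given as input by its transducers.

\begin{theorem}\label{thm:sigma}
The set of rational graphs which are linearly bounded is $\Sigma^1_1$-complete for many-one reductions. Hardness holds already for graphs in which every vertex $v$ satisfies $|B(v,n)|\le n+O(1)$.
\end{theorem}

Analogous results are known for the computable structures having a decidable presentation \cite{HT18}, and for those having an automatic or polynomial-time presentation \cite{BHKMN19}. We borrow the general scheme of \cite{HT18}: one part of the structure is devoted to each candidate presentation, and its components carry tags built from the Harrison order. We also hide running times by attaching paths of all finite lengths, as in \cite{KNRS07}. The ingredient specific to our setting is that brooms let a rational graph encode any $\Sigma^0_2$ set, while this set becomes recursively enumerable in a linearly bounded presentation.

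Call \emph{nodes} the non-empty finite sequences of natural numbers. For a set $P$ of nodes, let $G(P)$ be the graph, defined up to isomorphism, made of the following parts:
\begin{itemize}
\item all nodes, with edges $ui\erb{\lab p}u$ for each node $u$ and $i\in\N$, edges $(e+1)\erb{\lab s}(e)$ for $e\in\N$, and a loop $(0)\erb{\lab z}(0)$;
\item for each node $u$ and each $t$, infinitely many brooms of type $(t,1)$, each with an $\lab o$-edge from its source to $u$;
\item for each $u\in P$, infinitely many rays, each with an $\lab o$-edge from its source to $u$;
\item infinitely many \emph{free} rays and infinitely many \emph{free} brooms of each type, attached to nothing.
\end{itemize}
From any vertex one reaches a finite set and at most one ray, so $|B(v,n)|\le n+O(1)$. In the next two lemmas, a node $(i_1,\dots,i_\ell)$ is written as the word $1^{i_1}0\cdots1^{i_\ell}0$. The edges between nodes are then rational and do not increase length.

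\begin{lemma}\label{lem:rat}
From a $\Sigma^0_2$ definition of $P$, one can compute a rational graph isomorphic to $G(P)$.
\end{lemma}

\begin{proof}
Construct a deterministic one-tape machine $M$ with inputs $u\#1^j\#1^i$ such that halting does not depend on $i$, and $u\in P$ if and only if $M$ runs forever for some $j$. Call \emph{countdowns} the words $!\,u\#1^i\#1^t$, where $u$ is a node and $!$ is a new letter. Let $f$ perform one step of $M$ on non-halting configurations, delete the last letter of countdowns with $t\ge1$, and fix one further one-letter word $*$. It is undefined elsewhere. This function is rational.

Take $R_f$ together with the nodes and their edges. Add an edge $z\$0\erb{\lab o}u$ whenever $z$ is a countdown or an initial configuration of $M$ whose first field is $u$. These edges form a rational relation. By Lemma~\ref{lem:broom}, the countdowns attach to $u$ infinitely many brooms of each type $(t,1)$. The initial configurations attach further brooms of these types, as well as infinitely many rays if $u\in P$, and no ray otherwise.

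All other components of $R_f$ are free rays or free brooms, and each kind occurs infinitely often. Indeed, as $z$ ranges over countdowns, the sources $z\$0^m$ with $m\ge2$ give the types $(t,m)$, and the sources $\widehat f(z)\$0$ give the types $(t,1)$. The sources $*\$0^m$ give rays.
\end{proof}

\begin{lemma}\label{lem:re}
If $P$ is recursively enumerable, then $G(P)$ is linearly bounded.
\end{lemma}

\begin{proof}
Nodes keep their names. Below, $u$ is the node to which a ray or broom is attached, or the empty word if it is free, and $i$ distinguishes the copies. A broom of type $(t,m)$ has $N=t+1+2^{m2^t}$ vertices. We name them
\[
u\#1^i\#1^t\#1^m\#1^j0^{N-j}\qquad(0\le j<N),
\]
listing its path first and then its leaves. Here $m=1$ unless $u$ is empty. We name the vertices of a ray $u\#1^i\#1^j$, for $j\ge0$. If $u$ is a node, we only use those $i$ for which a fixed machine accepting $P$ accepts $u$ within $i$ steps.

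Names and edges can be recognized in linear space: the computation of $N$ is abandoned as soon as a value exceeds the length of the input. No edge adds more than one letter.
\end{proof}

Fix an effective list of all tuples made of an alphabet $\Delta_e$, a constant $k_e$, a finite set of labels and one linearly bounded machine per label. Let $H_e$ have an edge $x\erb{a}y$ when $|y|\le|x|+k_e$ and the machine for $a$ accepts $(x,y)$. The graphs $H_e$ are, up to isomorphism, the linearly bounded graphs, and their edges are decidable uniformly in $e$. From $e$ and a word $y$, we can compute an integer $\theta_e(y)$ such that
\[
2^{2^t}>(|\Delta_e|+1)^{|y|+k_e(t+1)}\qquad\text{for all }t\ge\theta_e(y).
\]
Call a vertex $x$ of $H_e$ \emph{marked} if there is an edge $y\erb{\lab o}x$ such that a path labeled $\lab a^{\theta_e(y)}$ starts at $y$. The marked vertices are recursively enumerable, uniformly in $e$.

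\begin{lemma}\label{lem:mark}
If $\varphi$ is an isomorphism from $H_e$ to $G(P)$, then $x$ is marked if and only if $\varphi(x)\in P$.
\end{lemma}

\begin{proof}
If $\varphi(x)\in P$, any ray attached to $\varphi(x)$ shows that $x$ is marked. Conversely, let $y$ witness that $x$ is marked. Then $\varphi(y)$ is the source of a ray, or of a broom of type $(t,1)$ with $t\ge\theta_e(y)$. In the second case $|B(y,t+1)|\ge2^{2^t}$, contrary to Lemma~\ref{lem:growth}. So a ray is attached to $\varphi(x)$.
\end{proof}

We also need the following classical result. Here $\eta$ is the order type of the rationals and $\omega_1^{CK}$ is the least non-computable ordinal.

\begin{theorem}[\cite{Har68,GK02}; see also {\cite[Sect.~2.1]{HT18}}]\label{thm:harrison}
There is a computable linear order $\mathcal H$ of type $\omega_1^{CK}(1+\eta)$. For every $\Sigma^1_1$ set $Q$, there is a uniformly computable sequence of linear orders $\mathcal L_n$ such that $\mathcal L_n\cong\mathcal H$ if $n\in Q$, and $\mathcal L_n$ is a well-order otherwise.
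\end{theorem}

We may assume that $\mathcal H$ has a computable infinite decreasing sequence. Indeed, the order $\mathcal H+(\cdots+\mathcal H+\mathcal H)$ has one. It is isomorphic to $\mathcal H$, because the corresponding sum of copies of $1+\eta$ is countable and dense, with a least element and no greatest element.

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
A rational graph is linearly bounded if and only if there exist $e$ and an isomorphism from it to $H_e$. This condition is $\Sigma^1_1$.

For hardness, fix a $\Sigma^1_1$ set $Q$ and orders as in Thm.~\ref{thm:harrison}, whose elements we take to be even integers. Let $Y_n\subseteq\N^*$ be the tree of finite strictly decreasing sequences of $\mathcal L_n$, and let $Y$ be that of $\mathcal H$. If $n\notin Q$, then $Y_n$ has no infinite branch. If $n\in Q$, then $Y_n\cong Y$. This isomorphism extends to an automorphism of the tree $\N^*$, since each element of either tree has infinitely many children outside it.

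The tree $Y$ has a computable infinite branch $\gamma_0,\gamma_1,\dots$, with $|\gamma_j|=j$. Put
\[
Z_r=\{w\in Y\mid |w|\le r\}\cup\{\gamma_{r+1},\gamma_{r+2}\}.
\]
These trees increase with $r$, and their union is $Y$. The tree $Z_r$ has exactly one element of depth $r+1$, and this element has a child in $Z_r$.

\medskip\noindent
\emph{Observing $H_e$.} Call \emph{candidates} the vertices of $H_e$ at which a path labeled $\lab p\,\lab s^e\lab z$ starts. They are recursively enumerable, uniformly in $e$. Under an isomorphism to a graph $G(P)$, they correspond to the nodes $(e,i)$.

We define a process $\Pi_e$, which runs in rounds $r=0,1,\dots$ and may discard a candidate or give it a pointer. In round $r$, it considers each candidate $x$ which is enumerated within $r$ steps and is not yet discarded. It searches in parallel for one of the following, and acts on the first it finds:
\begin{enumerate}
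\item[(i)] a witness that $x$ is marked, in which case $x$ is discarded;
\item[(ii)] a marked vertex $y'$ with $y'\erb{\lab p^{r+2}}x$, such that $y'\erb{\lab p}y$ if $x$ already has a pointer $y$. In this case $y'$ becomes the pointer of $x$.
\end{enumerate}
The round ends when these finitely many searches have all succeeded. We say that $\Pi_e$ is \emph{stuck} if it starts a round which never ends. This is a $\Sigma^0_2$ property of $e$. Let $W_e$ be the union of the trees $Z_r$ over the rounds $r$ which are started. It is recursively enumerable, uniformly in $e$. It equals $Z_r$ if $\Pi_e$ is stuck in round $r$, and $Y$ if $\Pi_e$ is not stuck.

\medskip\noindent
\emph{The reduction.} The set $P_n$ contains no node of length one. Its other elements are given by the following table, where $w$ is a non-empty sequence.
\[
\begin{array}{l|l|l}
 & (e,i)\in P_n & (e,i)w\in P_n\\ \hline
i=0 & \text{iff $\Pi_e$ is stuck} & \text{iff } w\in Y_n\\
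i>0\text{ even} & \text{always} & \text{iff } w\in Y_n\\
i\text{ odd} & \text{never} & \text{iff } w\in W_e
\end{array}
\]
The set $P_n$ is $\Sigma^0_2$, uniformly in $n$. By Lemma~\ref{lem:rat}, it remains to prove that $G(P_n)$ is linearly bounded if and only if $n\in Q$.

Suppose that $n\in Q$. The set $P_n'=P_n\cup\{(e,0)\mid e\in\N\}$ is recursively enumerable. If $\Pi_e$ is stuck, then $P_n$ and $P_n'$ agree below $(e)$. Otherwise $W_e=Y\cong Y_n$. For both sets, $(e)$ then has infinitely many children inside the set and infinitely many outside, and each child carries a copy of $Y$. So some automorphism of the graph of nodes fixes every $(e)$ and maps $P_n$ onto $P_n'$. Hence $G(P_n)\cong G(P_n')$, which is linearly bounded by Lemma~\ref{lem:re}.

Conversely, let $\varphi$ be an isomorphism from some $H_e$ to $G(P_n)$. By Lemma~\ref{lem:mark}, it maps the marked vertices onto $P_n$. Assume that $\Pi_e$ is stuck in round $r$, so that $W_e=Z_r$ and $(e,0)\in P_n$. Let $x$ be a candidate considered in this round. If $x$ is marked, search (i) can succeed. Otherwise $\varphi(x)=(e,i)$ with $i$ odd. The pointer of $x$, if there is one, was set in round $r-1$. It is a marked vertex at depth $r+1$ below $x$, so its image is $(e,i)\gamma_{r+1}$. With or without a pointer, $\varphi^{-1}((e,i)\gamma_{r+2})$ satisfies (ii). Thus round $r$ ends, a contradiction.

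Therefore $\Pi_e$ is not stuck, and $(e,0)\notin P_n$. The candidate $\varphi^{-1}(e,0)$ is never discarded, so it receives a new pointer in every round from some round on. These pointers are marked, and each is a child of the previous one. They give an infinite branch of $Y_n$, so $n\in Q$.
\end{proof}

\section{Rational Graphs of Bounded Degree}

\subsection{Deterministic presentations}

The presentations built in \cite{CM} and in Thm.~\ref{thm:main} rely on nondeterminism and on Thm.~\ref{thm:is}. For bounded out-degree, both can be avoided. We use two known results.

\begin{theorem}[\cite{Web96}]\label{thm:weber}
A rational relation which gives at most $d$ images to each word is a union of $d$ rational functions.
\end{theorem}

\begin{theorem}[\cite{DFJL17}]\label{thm:rev}
Every rational function is computed by a reversible two-way transducer.
\end{theorem}

Such a transducer is a two-way finite automaton which reads its input between end-markers and outputs a word at each transition. Reversibility means that it is deterministic and co-deterministic. Both the next and the previous step of a run are therefore determined by the current state and the letters next to the head.

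Let $(f_x)_{x\in X}$ be a finite family of rational functions on $\Gamma^*$. For $t=x_1\cdots x_n$, we write $f_t(u)=f_{x_n}(\cdots f_{x_1}(u)\cdots)$.

\begin{lemma}\label{lem:eval}
Given $u\in\Gamma^*$ and $t\in X^*$, a deterministic machine working in space $O(|u|+|t|)$ can decide whether $f_t(u)$ is defined and, if so, produce it on a write-only output tape.
\end{lemma}

\begin{proof}
A \emph{cursor} on a word $z$ is a procedure which maintains a position in ${\vdash}z{\dashv}$, and can read the current symbol or move by one position in either direction. A cursor on $u$ needs space $O(|u|)$.

Given a cursor on $z$, we can test whether $z\in\Dom f_x$ by running a finite automaton. If so, we obtain a cursor on $f_x(z)$ as follows. Consider the accepting run on $z$ of a reversible transducer for $f_x$. A position in $f_x(z)$ is represented by the step of this run which outputs it, and by an offset in the word output at this step. The two end-markers are represented by the initial and final configurations. To move right or left, we change the offset or, if the output of the current step is exhausted, follow the run forwards or backwards until an output letter or an end of the run is met.

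The position of the transducer's head is held by the cursor on $z$. The new cursor thus needs only a constant number of additional bits, including the control state of an operation in progress. We stack $|t|$ such cursors. At any time each level has at most one operation in progress, so the total space is $O(|u|+|t|)$. Moving the last cursor from left to right produces $f_t(u)$.
\end{proof}

\begin{theorem}\label{thm:det}
Let $G$ be a rational graph of bounded out-degree. Then $G$ has a deterministic linearly bounded presentation. Moreover, $L(G,\{i\},F)\in\DSPACE[n]$ for every vertex $i$ and every rational set $F$.
\end{theorem}

\begin{proof}
By Thm.~\ref{thm:weber}, write $T_a=\bigcup_{x\in X_a}f_x$, where the finite sets $X_a$ are disjoint from each other and from $\Gamma$. Let $X$ be their union. We name vertices by paths, as in \cite{CM}. A word $ut$, with $u\in V_G$ and $t\in X^*$, \emph{denotes} the vertex $f_t(u)$ if this is defined. Every vertex denotes itself. Let $\rho(v)$ be the first word denoting $v$ in the length-lexicographic order.

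By running two copies of the machine of Lemma~\ref{lem:eval} and comparing their outputs letter by letter, we can decide in deterministic linear space whether two words denote the same vertex. By trying all smaller words, we can decide in the same space whether a word is in the range of $\rho$. Finally, $u\erb{a}v$ holds if and only if $\rho(u)x$ and $\rho(v)$ denote the same vertex for some $x\in X_a$. In that case $|\rho(v)|\le|\rho(u)|+1$. So $\rho$ is a deterministic presentation.

To decide whether $a_1\cdots a_n\in L(G,\{i\},F)$, enumerate the words $t\in X_{a_1}\cdots X_{a_n}$. Whenever $f_t(i)$ is defined, feed it to a deterministic finite automaton for $F$. By Lemma~\ref{lem:eval}, this takes space $O(n)$.
\end{proof}

Deterministic context-sensitive languages were obtained in \cite{CM06} under syntactic restrictions on the transducers. The hypothesis of Thm.~\ref{thm:det} concerns only the graph.

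\subsection{Languages}

Let $\mathcal B$ be the class of languages $L(G,\{i\},F)$, where $G$ is a rational graph of bounded in-degree and out-degree and $F$ is rational. This is the class left undetermined in the hierarchy which concludes \cite{CM}. To bound it from below, we run exponentially many computations side by side in one long word, an idea which goes back to vector machines \cite{PS76}.

\begin{proposition}\label{prop:alt}
Every language of $\ATIME[n]$ belongs to $\mathcal B$.
\end{proposition}

\begin{proof}
Let $L\in\ATIME[n]$. We may assume that the alternating machine has at most two choices at each step. Supply each step with one existential and one universal bit, of which it uses the appropriate one. This gives an even constant $c\ge2$ and a deterministic multi-tape machine $M$, running in linear time, such that for $|w|=n\ge1$ and $m=cn$,
\[
w\in L\iff\exists y_m\,\forall y_{m-1}\cdots\exists y_2\,\forall y_1\quad M\text{ accepts }wy_1\cdots y_m.
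\]
The bits $y_j$ are written with letters outside the alphabet of $L$.

We encode a configuration of $M$ with one track per tape. The tracks are aligned so that all heads lie in one marked cell, which also holds the state. A step adds a blank cell at each end, rewrites the marked cell and shifts each track by at most one position. This is a rational function: a transducer guesses the transition of $M$ and checks it at the marked cell.

Consider words made of a phase number, a \emph{queue}, a \emph{buffer} and a \emph{table}, with delimiters between them. Until phase~5, the table is a sequence of blocks, each followed by an active or inactive separator. The initial word $i$ is in phase~1. Its queue and buffer are empty, and its table is one empty block with an active separator. We define the following operations. In phases 2, 3 and 4, one further operation passes to the next phase when the stated loop ends.
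\begin{enumerate}
\item For each letter $a$, one operation appends $a$ to the queue and to the buffer, and replaces each separator by $2^c$ active separators. Another passes to phase~2 if the buffer is not empty. If $w$ is the word chosen, the table then has $2^m$ empty blocks.
\item While the buffer is not empty, remove its first letter and append it to every block.
\item The active separators cut the table into groups, numbered from $0$. While there are at least two groups, append the bit $0$ to the blocks of even groups and the bit $1$ to those of odd groups, and deactivate the separator ending each even group. After $m$ operations, block number $\sum_jy_j2^{j-1}$ contains $wy_1\cdots y_m$. On leaving this phase, turn each block into the corresponding initial configuration of $M$.
\item While some block has not halted, apply one step of $M$ to every such block. On leaving this phase, replace each block and its separator by $1$ if it accepts, and by $0$ otherwise.
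\item If the table has more than one bit, cut it into quadruples and replace each quadruple $b_0b_1b_2b_3$ by $(b_0\wedge b_1)\vee(b_2\wedge b_3)$. If it has one bit, leave the word unchanged.
\end{enumerate}
There are finitely many operations. Each is a finite-state rewriting guarded by a rational condition, hence a rational function. Only phase~1 involves a choice, and no operation depends on the contents of the queue. There is a constant $K\ge1$ such that, if a word $w$ of length $n\ge1$ is chosen, then after $Kn$ operations in all the table is a single bit. This bit is $1$ if and only if $w\in L$.

An $a$-edge performs $K$ operations and then deletes the first letter of the queue, which must be $a$. Each $T_a$ is thus a finite union of rational functions. Let $F$ consist of the word in phase~5 with empty queue, empty buffer and table $1$, together with $i$ if $\eps\in L$.

No non-empty path returns to $i$. So a non-empty path from $i$ to $F$ has chosen some $w\in L$ and removed all of it from the queue, and its label is $w$. Conversely, given a non-empty $w\in L$, choose its letters in the first $|w|$ operations. The $j$-th letter is in the queue by the time the $j$-th edge must delete it, and $F$ is reached after $|w|$ edges. The graph therefore accepts $L$, and its out-degree is bounded.

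Finally, replace each function $f$ occurring in a relation $T_a$ by $\widehat f$, and replace $F$ by $\pi^{-1}(F)$. By Lemma~\ref{lem:inj}, the language is unchanged, and each $T_a$ becomes a finite union of injective functions. Both degrees are now bounded.
\end{proof}

Theorem~\ref{thm:det} and Prop.~\ref{prop:alt} together give the following.

\begin{corollary}\label{cor:lang}
We have $\ATIME[n]\subseteq\mathcal B\subseteq\DSPACE[n]$. If rational graphs of bounded degree accept all context-sensitive languages from a single vertex, then $\DSPACE[n]=\NSPACE[n]$. If they do not, then $\ATIME[n]\ne\NSPACE[n]$.
\end{corollary}

\section{Conclusion}

For rooted rational graphs, super-exponential growth is the only obstacle to being linearly bounded. For arbitrary rational graphs, the effective form of the growth bound characterizes the existence of a computable presentation. Without a root or a computability requirement, the problem is $\Sigma^1_1$-complete, and so is as complex as its definition allows.

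In the bounded-degree case, the inclusion of Carayol and Meyer holds with deterministic machines. Their linearly bounded graphs of bounded degree accept all context-sensitive languages \cite{CM}. Unless $\DSPACE[n]=\NSPACE[n]$, their strict inclusion between the two classes of graphs is therefore also strict for the accepted languages. We have not determined whether $\mathcal B$ coincides with either of its two bounds.

\begin{thebibliography}{99}

\bibitem{BHKMN19} Bazhenov, N., Harrison-Trainor, M., Kalimullin, I., Melnikov, A., Ng, K.M.: Automatic and polynomial-time algebraic structures. Journal of Symbolic Logic \textbf{84}(4), 1630--1669 (2019)

\bibitem{Ben73} Bennett, C.H.: Logical reversibility of computation. IBM Journal of Research and Development \textbf{17}, 525--532 (1973)

\bibitem{CM06} Carayol, A., Meyer, A.: Context-sensitive languages, rational graphs and determinism. Logical Methods in Computer Science \textbf{2}(2:6) (2006)

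\bibitem{CM} Carayol, A., Meyer, A.: Linearly bounded infinite graphs. Acta Informatica \textbf{43}, 265--292 (2006). arXiv:0705.3487

\bibitem{CK02} Caucal, D., Knapik, T.: A Chomsky-like hierarchy of infinite graphs. In: MFCS 2002, LNCS 2420, pp. 177--187 (2002)

\bibitem{CKS81} Chandra, A.K., Kozen, D.C., Stockmeyer, L.J.: Alternation. Journal of the ACM \textbf{28}(1), 114--133 (1981)

\bibitem{DFJL17} Dartois, L., Fournier, P., Jecker, I., Lhote, N.: On reversible transducers. In: ICALP 2017. arXiv:1702.07157

\bibitem{Eil74} Eilenberg, S.: Automata, Languages, and Machines, vol.~A. Academic Press (1974)

\bibitem{FKS84} Fredman, M.L., Koml\'os, J., Szemer\'edi, E.: Storing a sparse table with $O(1)$ worst case access time. Journal of the ACM \textbf{31}(3), 538--544 (1984)

\bibitem{GK02} Goncharov, S.S., Knight, J.F.: Computable structure and non-structure theorems. Algebra and Logic \textbf{41}(6), 351--373 (2002)

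\bibitem{Har68} Harrison, J.: Recursive pseudo-well-orderings. Transactions of the American Mathematical Society \textbf{131}, 526--543 (1968)

\bibitem{HT18} Harrison-Trainor, M.: There is no classification of the decidably presentable structures. Journal of Mathematical Logic \textbf{18}(2) (2018). arXiv:1702.06587

\bibitem{Imm88} Immerman, N.: Nondeterministic space is closed under complementation. SIAM Journal on Computing \textbf{17}(5), 935--938 (1988)

\bibitem{KN95} Khoussainov, B., Nerode, A.: Automatic presentations of structures. In: Logic and Computational Complexity, LNCS 960, pp. 367--392 (1995)

\bibitem{KNRS07} Khoussainov, B., Nies, A., Rubin, S., Stephan, F.: Automatic structures: richness and limitations. Logical Methods in Computer Science \textbf{3}(2:2) (2007)

\bibitem{Kur64} Kuroda, S.: Classes of languages and linear-bounded automata. Information and Control \textbf{7}(2), 207--223 (1964)

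\bibitem{Mor00} Morvan, C.: On rational graphs. In: FoSSaCS 2000, LNCS 1784, pp. 252--266 (2000)

\bibitem{MS01} Morvan, C., Stirling, C.: Rational graphs trace context-sensitive languages. In: MFCS 2001, LNCS 2136, pp. 548--559 (2001)

\bibitem{PS76} Pratt, V.R., Stockmeyer, L.J.: A characterization of the power of vector machines. Journal of Computer and System Sciences \textbf{12}(2), 198--221 (1976)

\bibitem{Sze88} Szelepcs\'enyi, R.: The method of forced enumeration for nondeterministic automata. Acta Informatica \textbf{26}, 279--284 (1988)

\bibitem{Web96} Weber, A.: Decomposing a $k$-valued transducer into $k$ unambiguous ones. Informatique Th\'eorique et Applications \textbf{30}(5), 379--413 (1996)

\end{thebibliography}

\end{document}
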